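\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Online Koml\'os stays within bounded distance of curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the online Koml\'os game, Paul presents $n$ vectors from the Euclidean unit ball of $\R^m$ in each of $T$ rounds, and Carol signs them, trying to keep the norm of the final sum small. Guillen and Kobzar showed that the value is $\sqrt{T/2\tau}+o(\sqrt T)$, where $\tau$ is the extinction time of the unit ball of the norm under a curvature flow. We prove that the error is $O(1)$ for every norm and every batch size, and that this is best possible. The constant is independent of $n$ and, for the $\ell_\infty$ norm, polynomial in $m$. For that norm we also show that the value has order $\min\{T,\sqrt{T\log 2N}\}$ for all $m,n,T$, where $N=\min(m,n)$, and that $1/\sqrt{2\tau}\sim\sqrt{2\log N}$.
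\end{abstract}

\maketitle

\section{Introduction}

Vector balancing asks for signs that make a sum of given vectors short. We study a version in which the vectors arrive in batches chosen by an adaptive adversary. In round $t$, Paul shows an $m\times n$ matrix $A_t$ whose columns have Euclidean length at most one, and Carol answers with $\bar\eps_t\in\{\pm1\}^n$. The value of this \emph{online Koml\'os game} is
\[
K_T(m,n):=\max_{A_1}\min_{\bar\eps_1}\cdots\max_{A_T}\min_{\bar\eps_T}\|A_1\bar\eps_1+\dots+A_T\bar\eps_T\|_\infty .
\]
Guillen and Kobzar \cite{GK}, building on Kohn and Serfaty \cite{KS}, proved that $K_T(m,n)/\sqrt T\to1/\sqrt{2\tau}$. Here $\tau$ is the extinction time of $[-1,1]^m$ when its boundary moves by the sum of its $\min(n,m-1)$ largest principal curvatures. For $n\ge m-1$ this is mean curvature flow. Their argument, by half-relaxed limits, gives no rate. Our first result replaces the limit by an estimate valid at every time. (Section \ref{s:main} contains the general statements.)

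\begin{theorem}\label{t:intro1}
There is an absolute constant $C_0$ such that for all $m\ge2$ and $n,T\ge1$,
\[
\Big|K_T(m,n)-\sqrt{T/2\tau}\Big|\le m^{C_0}.
\]
\end{theorem}

For $n\geq m-1$, \cite[Theorem 1.2]{GK} places $1/\sqrt{2\tau}$ between $(1-o(1))\sqrt{\log m}$ and $(\sqrt2+o(1))\sqrt{\log m}$. Our second result closes this gap, removes the condition on $n$, and covers finite $T$.

\begin{theorem}\label{t:intro2}
Let $N=\min(m,n)$. Uniformly in $m\ge2$ and $n,T\geq1$,
\[
K_T(m,n)=\Theta\big(\min\{T,\sqrt{T\log 2N}\}\big).
\]
If $N\to\infty$ and $T/\log N\to\infty$, then $K_T(m,n)\sim\sqrt{2T\log N}$. In particular $\tau\sim1/(4\log N)$.
\end{theorem}

\subsection{Notation}
We write $|x|$ and $(x,y)$ for the Euclidean norm and inner product, $\B$ for the unit ball, and $G$ for a standard Gaussian vector. Throughout, $k=\min(n,m-1)$, and $A$ is an $m\times n$ matrix with columns in $\B$. A convex body is \emph{regular} if its boundary is smooth with principal curvatures $\kappa_1\ge\dots\ge\kappa_{m-1}>0$. We put $F=\kappa_1+\dots+\kappa_k$ and $H=\kappa_1+\dots+\kappa_{m-1}$. For a family of bodies $K_t$, the support function is $h(\cdot,t)$ and the inner normal speed is $V=-\partial_th$.

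\subsection{Previous work}

\textbf{Vector balancing.} Pusher-chooser games and the hyperbolic cosine potential are due to Spencer \cite{Sp77,Sp94}. The case $T=1$ is the Koml\'os problem, solved by Guo, Fang and Lu \cite{GFL}, who proved $K_1(m,n)\le3\sqrt{2\pi}$. Ercan \cite{Er} has since lowered the constant. Harshaw, S\"avje, Spielman and Zhang \cite{HSSZ} showed that the Gram--Schmidt walk of \cite{BDGL} is subgaussian with constant one. We use these results only for the upper bound in Theorem \ref{t:intro2}. Its lower bound uses a heat potential, as do the lower bounds in \cite{GK,KKW}.

\textbf{Rates for curvature flows.} Kohn and Serfaty \cite{KS} obtained a rate for their exit time game in smooth strictly convex planar domains, using the regularity of the arrival time. See \cite{Kro} for power curvature flows and \cite{Is} for the thresholding scheme. We know of no earlier rate for the online Koml\'os game. Here the initial body may have corners, and for $n<m-1$ the flow is fully nonlinear and degenerate.

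\textbf{Rates for Bellman equations.} Krylov \cite{Kr} bounded the error of monotone schemes by mollifying solutions of a convex equation, and our strategy for Carol adapts this idea. The opposite bound is usually harder. It is obtained through switching systems or piecewise constant controls, with a loss in the exponent \cite{BJ,JPR}. Our strategy for Paul also freezes his control over blocks of rounds, but avoids the loss.

\section{Statement of the main results}\label{s:main}

Let $E\subset\R^m$, $m\ge2$, be a centrally symmetric convex body. Let $\mathcal K_{n,T}(E)$ be the value of the game with $\|\cdot\|_\infty$ replaced by the norm whose unit ball is $E$. Let $\tau_n(E)$ be the extinction time of $E$ under the level set flow with speed $F$. By \cite[Theorem 2.1]{GK}, $\mathcal K_{n,T}(E)=\sqrt{T/2\tau_n(E)}+o(\sqrt T)$.

\begin{theorem}\label{t:main}
There is an absolute constant $C_0$ such that, if $r\B\subset E\subset\Lambda r\B$, then for all $n,T\ge1$,
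\[
\Big|\mathcal K_{n,T}(E)-\sqrt{T/2\tau_n(E)}\Big|\le\frac{(m\Lambda)^{C_0}}r .
\]
\end{theorem}

The error cannot be improved to $o(1)$, even for mean curvature flow and a smooth norm.

\begin{theorem}\label{t:optimal}
There are a regular symmetric body $E\subset\R^4$ and $c_0>0$ such that $\mathcal K_{3,T}(E)\le\sqrt{T/2\tau_3(E)}-c_0$ for all large $T$.
\end{theorem}

\begin{theorem}\label{t:cube}
Let $N=\min(m,n)$. There are absolute constants $c,C>0$ such that
\begin{equation}\label{e:order}
c\min\{T,\sqrt{T\log2N}\}\le K_T(m,n)\le\min\{3\sqrt{2\pi}\,T,\sqrt{2T\log2N}\},
\end{equation}
and, if $N\ge C$,
\begin{equation}\label{e:sharp}
K_T(m,n)\ge\Big(1-C\Big(\frac{\log N}T\Big)^{1/5}\Big)\sqrt{T(2\log N-2\log\log N-C)} .
\end{equation}
\end{theorem}

\begin{remark}
Theorems \ref{t:intro1} and \ref{t:intro2} follow at once, with $1/2\tau=2\log N+O(\log\log N)$. For $n\ge m-1$, the ratio $K_T(m,n)/\sqrt{T/2\tau}$ therefore tends to $1$ whenever $T/\log m\to\infty$, and to $0$ whenever $T/\log m\to0$. Taking $T$ to be a small multiple of $\log N$ shows that the bound in Theorem \ref{t:intro1} must be at least $c\log N$ for large $N$. We do not determine its true growth in the dimension, nor whether the error for the cube itself tends to zero as $T\to\infty$.
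\end{remark}

\section{Heuristics and overview of the proofs}

For a compact set $K$, let
\[
\G(K):=\{y:\text{ for every }A\text{ there is }\bar\eps\text{ with }y+A\bar\eps\in K\}.
\]
The map $\G$ is monotone, $\G(K)$ is a compact subset of $K$, and
\begin{equation}\label{e:sets}
\mathcal K_{n,T}(E)\le\mu\iff0\in\G^T(\mu E).
\end{equation}
One round of the game corresponds to one unit of time for the flow with speed $F/2$. We show that if this flow lasts for time $\T$, then the game lasts $\T+O(\sqrt\T)$ rounds.

\textbf{Why the error is bounded.} Passing to a parallel surface at distance $\beta$ changes $F$ by about $\beta\kappa_1^2$ and leaves the speed unchanged. A bounded displacement can therefore absorb an error of order $\kappa_1^2$ in every round. Each player needs a strategy that is this accurate and uses only an upper bound on the curvature.

\textbf{Carol.} She follows a mollified distance function and chooses signs by a form of Banaszczyk's theorem (Section \ref{s:carol}).

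\textbf{Paul.} He plays in a fixed subspace for a block of rounds. By the minimax theorem he can make the position nearly a martingale with prescribed covariance. We couple it with a Gaussian of the same covariance, so the coupling error enters only quadratically. To avoid paying for the frozen subspace, we convolve the distance to Carol's set with a Gaussian that serves as a reservoir. The continuous flow borrows covariance from the reservoir, and the game later repays it, one block at a time (Section \ref{s:paul}).

Section \ref{s:proof} sums the errors over dyadic time intervals and proves Theorem \ref{t:main}. Sections \ref{s:opt} and \ref{s:cube} prove Theorems \ref{t:optimal} and \ref{t:cube}.

\textbf{Constants.} In Sections \ref{s:flow}--\ref{s:proof}, $C$ and $1/c$ are positive and bounded by a fixed power of $m\Lambda$. Numbered constants obey the same bound, and each is taken large compared with the constants fixed before it. The constant $C_1$ is fixed only at the end of Section \ref{s:paul}.

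\section{Estimates for the flow}\label{s:flow}

Both $\mathcal K_{n,T}$ and $\tau_n$ are monotone and homogeneous in $E$. By approximation we may assume that $E$ is regular and $r=1$. To obtain smooth flows, set
\[
f_p=\Big(\sum_{|I|=k}\Big(\sum_{i\in I}\kappa_i\Big)^p\Big)^{1/p},\qquad F\le f_p\le c_pF,\qquad c_p=\binom{m-1}k^{1/p},
\]
with $p$ so large that $c_p\le2$. On the positive cone, $f_p$ is smooth, symmetric, positive, convex, homogeneous of degree one and strictly increasing in each variable. For such a speed, a regular body stays regular until it shrinks to a point, by Andrews \cite{An1} for $m\geq3$ and by Gage and Hamilton \cite{GH} for $m=2$.

We call $V=f_p/2$ the \emph{fast flow} and $V=f_p/2c_p$ the \emph{slow flow}. Both satisfy $F/4\le V\le F$. By the comparison principle \cite{GGIS}, their lifetimes from $E$ enclose $2\tau_n(E)$, so both tend to $2\tau_n(E)$ as $p\to\infty$. No constant below depends on $p$.

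\begin{lemma}\label{l:flow}
Let $K_t$ be either flow, started from a dilate of $E$. Let $\T$ be its lifetime and $s=\T-t$. Then
\begin{enumerate}
\item $\kappa_1\le C\T/(s\sqrt t)$;
\item the inradius $r(t)$ of $K_t$ satisfies $c\sqrt s\le r(t)\le C\sqrt s$;
\item $\G^J(2K_t)=\emptyset$ for $J\ge Cs+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Comparison with balls gives $c\sqrt\T\,\B\subset K_0\subset C\sqrt\T\,\B$ and the upper bound in (2).

(1) This follows from the Harnack inequality of \cite{An2}, whose proof in this case is short. The equation for $h$ is $\partial_th=-f((\nabla^2h+hI)^{-1})$, with $f$ a convex increasing function of a matrix. The right side is concave in $h$, so convex combinations of solutions are subsolutions. Applying this to the solutions $\lambda h(\theta,t/\lambda^2)$ shows that they are concave in $\lambda$. Equivalently, $h$ is concave in $\sqrt t$. Since $h>0$, we get $2\sqrt t\,V\le h/(\sqrt\T-\sqrt t)$, which gives (1).

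(2) Let $t_1=\T-2s$, $t_2=\T-s$ and $r=r(t_1)$. Concavity in $\sqrt t$ gives $r(t_2)\ge r/4$. We claim that $r(t_2)\ge0.8r$ if $s/r^2\geq C$. Then the ratio (remaining time)$/$(inradius)$^2$ grows by at most a factor $8$ when the remaining time is halved, and it decreases once it exceeds $C$. Hence it stays bounded, which proves (2).

To prove the claim, choose coordinates $x=(x_1,x')$ with $h(e_1,t_1)=r$, so that $re_1\in K_{t_1}$. Let $t\in[t_1,t_2]$ and let $e\perp e_1$ be a unit vector. Then $K_t$ lies in the cylinder over an ellipse with semiaxes $2r$ and $2h(e,t)$. Since $V\ge\kappa_1/4$, comparison with curve shortening gives $s\le8rh(e,t)$. So the projection of $K_t$ to $e_1^\perp$ contains the ball of radius $2\ell$, where $\ell=s/16r$.

Over $\{|x'|\le\ell\}$ the top of $K_t$ is a concave graph $g$ with $|g|\le r$ and $g(x',t_1)\ge r-2r|x'|/\ell$. Concavity and $V\le H$ give $\partial_tg\ge\Delta g$. By the maximum principle,
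\[
g\ge\tfrac{19}{20}r-20r\ell^{-2}\big(|x'|^2+2(m-1)(t-t_1)\big).
\]
If $s/r^2\ge C$, it follows that $\pm0.9re_1\in K_{t_2}$ and $\ell\ge2r$. Thus $h(\theta,t_2)\ge\max\{0.9r|\theta_1|,2\ell|\theta'|-r\}\ge0.8r$ for every unit vector $\theta$.

(3) Now let $r=r(t)=h(e_1,t)$. Let $\ell$ be the inradius of $K_t\cap e_1^\perp$, attained in the direction $e_2$. If $x\in K_t$, then $\frac12(x-x_1e_1)\in K_t\cap e_1^\perp$. Therefore
\[
\{|x_1|\le r/2,\ |x'|\le\ell/2\}\subset K_t\subset\{|x_1|\le r,\ |x_2|\le2\ell\}.
\]
On $\{|x_1|<r/2\}$ let $\phi=-\log\cos(\pi x_1/r)+\sqrt{1+|x'|^2/r^2}$. We have $\partial_1^2\phi=\pi^2/r^2+(\partial_1\phi)^2$ and $|\nabla_{x'}\phi|\le1/r$, so the trace of $D^2\phi$ on $\nabla\phi^\perp$ is at most $C/r^2$. Hence the sets $\{\phi\le\ell/2r-Ct'/r^2\}$ move at least as fast as mean curvature flow, and they stay inside $K_{t+t'}$. This forces $\ell\le2r+Cs/r\le C\sqrt s$.

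Paul now plays one unit vector per round in the $(e_1,e_2)$ plane, orthogonal to the projection of the position. The squared length of that projection grows by one in each round, which proves (3).
\end{proof}

The next proposition compares the game with the flow on a single time interval. Its two parts are proved in the next two sections.

\begin{proposition}\label{p:epoch}
Let $K_t$, $0\le t\le\bar t$, be a smooth family of regular bodies with $\bar t\geq1$, $\kappa_1\le\kappa$ and $0<V\le F$. Let $\alpha>0$ and $\omega\ge1$ satisfy $\alpha\omega\ge1$ and $\omega\kappa\le1/C_1$. Put
\[
\delta=C_1\Big(\alpha+\frac{\bar t\kappa^2}{\alpha^2\omega}+\frac{\bar t\kappa^3}\alpha\Big),\qquad
\sigma=C_1\Big((\omega-1)\kappa\bar t+\frac{\alpha^2\omega}\kappa\Big).
\]
\begin{itemize}
\item[(a)] If $V\ge F/2$, then $K_{\bar t}\subset\G^J(K_0+\delta\B)$ for some $J\ge\bar t-\sigma$.
\item[(b)] If $V\le F/2$ and $\Omega$ is compact with $\Omega+\delta\B\subset K_0$, then $\G^J(\Omega)\subset K_{\bar t}$ for some $J\le\bar t+\sigma$.
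\end{itemize}
\end{proposition}

Let $u(x,t)$ be the signed distance to $\partial K_t$, negative inside. It is convex and $1$-Lipschitz in $x$. By Blaschke's rolling theorem, $K_t$ is a union of balls of radius $1/\kappa$, and $u$ is smooth where $u>-1/\kappa$. There $\partial_tu=V$, and the eigenvalues of $D^2u$ are $0$ and $\kappa_i/(1+u\kappa_i)$, with $V$ and $\kappa_i$ evaluated at the nearest boundary point. We will also use
\begin{equation}\label{e:ao}
\omega-1+\alpha\ge\omega-1+1/\omega\ge\tfrac34\omega .
\end{equation}

\section{Banaszczyk's theorem and Carol's strategy}\label{s:carol}

We need the following variant of Banaszczyk's theorem \cite{Ba}. It is proved in Appendix \ref{a:round}.

\begin{lemma}\label{l:round}
Let $M\succeq0$, and let $P$ be the orthogonal projection onto the range of $A$. Some $z=A\bar\eps$ satisfies $|z|\le2m$ and $(Mz,z)\le\tr(PM)$. If $M\succ0$ and $A$ is square with $|\det A|<1$, then some such $z$ has $(Mz,z)<\tr M$.
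\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:epoch}(a)]
Let $\theta=C_2(\omega-1)\kappa\le1$. Replace $K_t$ by $K_{(1+\theta)t}$, defined for $t\le t_*=\bar t/(1+\theta)$. Now $(1+\theta)F\le2V\le4F$. Put $\eta^2=\alpha/\kappa\ge C_1$, and let $\tilde u=\varphi*u$, where $\varphi$ is the probability density proportional to
\[
(1-|z|^2/\eta^2)_+^6\,(1-t^2/\eta^4)_+^6 .
\]
Over the time window of $\varphi$, $u$ changes by at most $C\kappa\eta^2=C\alpha$. Moreover, for $b\ge-1/2\kappa$ the set $\{u\le b\}$ is a union of balls of radius at least $1/2\kappa$. Jensen's inequality therefore gives
\begin{equation}\label{e:moll}
u-C\alpha\le\tilde u\le\max\{u,-1/2\kappa\}+C\alpha .
\end{equation}

\emph{Claim.} Let $\beta\ge C_2\alpha$ and $\eta^2\le t\le t_*-\eta^2-1$. If $\tilde u(y,t+1)\le\beta$, then for every $A$ there is $\bar\eps$ such that $\tilde u(y+A\bar\eps,t)\le\beta+C\kappa^2/\alpha^2\omega$.

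The claim implies (a). If $t_*<2\eta^2$, take $J=0$. Otherwise let $J=\lfloor t_*-2\eta^2\rfloor\ge\bar t-\sigma$. A point of the final body has $\tilde u(y,\eta^2+J)\le C_2\alpha$. After $J$ rounds Carol reaches a point with $\tilde u(\cdot,\eta^2)\le C_2\alpha+C\bar t\kappa^2/\alpha^2\omega$. By \eqref{e:moll}, this point lies in $K_0+\delta\B$.

To prove the claim, take $z$ from Lemma \ref{l:round} with $M=D^2\tilde u(y,t)$. Note that $\tilde u(y,t)\le\beta$. If $\tilde u(y,t)\le\beta-2m$ we are done. Otherwise \eqref{e:moll} gives $|u(y,t)-\beta|\le C(1+\alpha)$. Since $\eta\le\alpha+1/4\kappa$, at all points within $\eta+2m$ of $y$ and all times within $\eta^2+1$ of $t$ we have
\[
|u-\beta|\le\eta+C(1+\alpha)\le\tfrac12(\beta+1/\kappa).
\]
Put $\lambda_i=\kappa_i/(1+\beta\kappa_i)$ and $g=\sum_{i\le k}\lambda_i^2$. In this region $|u-\beta|\lambda_i\le\frac12$ and $(u-\beta)^2\lambda_i\le C(1+\alpha)$. The nonzero eigenvalues of $D^2u$ are $\lambda_i/(1+(u-\beta)\lambda_i)\le2\kappa_i$. Expanding them, we find
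\begin{equation}\label{e:expand}
\tr(PD^2u)\le\sum_{i\le k}\lambda_i-(u-\beta)g+C(1+\alpha)g .
\end{equation}

Write $\langle\cdot\rangle$ for the $\varphi$-average around $(y,t)$. Taylor's formula gives
\[
u(x,t')-\beta\ge(\nabla u(x,t'),x-y)-C(1+\alpha)
\]
for $(x,t')$ in the support of this average. The function $g$ is locally Lipschitz and constant along normal lines, and $z\varphi=-\nabla_z\psi$ for a compactly supported $\psi\ge0$. Integrating by parts,
\[
\langle g\,(\nabla u,x-y)\rangle=\int\psi\,\operatorname{div}(g\nabla u)=\int\psi g\,\Delta u\ge0 .
\]
So the term $(u-\beta)g$ may be dropped from the average of \eqref{e:expand}, after increasing $C$.

Next, $\kappa_i-\lambda_i=\beta\kappa_i\lambda_i\ge\beta\lambda_i^2$ and $\beta\lambda_1\ge\frac12\min\{\beta,1/\kappa\}\kappa_1$. With \eqref{e:ao}, this gives
\[
2V-\sum_{i\le k}\lambda_i-C(1+\alpha)g\ge\Big(\frac\theta\kappa+\frac14\min\{\beta,1/\kappa\}-C\Big)\kappa_1^2\ge\omega\kappa_1^2 .
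\]
Hence, with $Q^2=\langle\kappa_1^2\rangle$, we have $(Mz,z)\le2\partial_t\tilde u(y,t)-\omega Q^2$.

Finally we bound the higher derivatives by differentiating $\varphi$. By Cauchy--Schwarz, $|D^4\tilde u|+|\partial_t^2\tilde u|\le C\eta^{-2}Q$ at $(y,t)$. Also $|D^6\tilde u|+|\partial_t^3\tilde u|\le C\kappa\eta^{-4}$ on $(y+2m\B)\times[t,t+1]$. Odd terms cancel between $z$ and $-z$, so
\[
\min_\pm\tilde u(y\pm z,t)-\tilde u(y,t+1)\le-\frac\omega2Q^2+C\eta^{-2}Q+C\kappa\eta^{-4}\le\frac C{\omega\eta^4}.
\]
This is the claim.
\end{proof}

\section{A martingale limit theorem and Paul's strategy}\label{s:paul}

\subsection{An averaged central limit theorem}
Let $\gamma_t=N(0,tI)$. At a fixed time, the usual Wasserstein bounds for martingales contain a logarithm \cite{Ro}. We remove it by averaging over time. The proof combines Lindeberg's replacement method with a Hermite expansion.

\begin{lemma}\label{l:clt}
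Let $\Xi_\ell$ be a martingale in $\R^k$ with $\Xi_0=0$, whose increments have length at most $3\sqrt k$ and conditional covariance $I$. Let $w_\ell$ be the quadratic Wasserstein distance from the law of $\Xi_\ell$ to $\gamma_\ell$. Then $\sum_{\ell=1}^Lw_\ell^2\le CL$.
\end{lemma}

\begin{proof}
Couple $X_\ell\sim\gamma_\ell$ optimally with $\Xi_\ell$. Then $\Xi_\ell$ is a subgradient at $X_\ell$ of a convex function \cite{Vi}. Its proximal map $\mathrm{prox}$ is the gradient of a convex function and is $1$-Lipschitz. Following Minty, define $f_\ell$ by $\nabla f_\ell(x)=2x-2\,\mathrm{prox}(2x)$. Then $\|D^2f_\ell\|\le2$ and $\nabla f_\ell(\frac12(X_\ell+\Xi_\ell))=\Xi_\ell-X_\ell$. Consequently
\[
\E f_\ell(\Xi_\ell)-\E f_\ell(X_\ell)\ge\tfrac12w_\ell^2,\qquad\|\nabla f_\ell\|_{L^2(\gamma_\ell)}\le2w_\ell .
\]
Let $\ell_0$ be a large integer and $t_\ell=\ell+\ell_0-1$. Put $b_\ell=\|\nabla f_\ell\|_{L^2(\gamma_{t_\ell})}\le2w_\ell+2\sqrt{k\ell_0}$. For $0\le i<\ell$ let $g_{i\ell}=f_\ell*\gamma_{t_\ell-i}$. Differentiating the Gaussian kernel gives
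\begin{equation}\label{e:heat}
\|D^4g_{i\ell}\|_{L^2(\gamma_i)}\le C(t_\ell-i)^{-3/2}b_\ell,\qquad\|D^5g_{i\ell}\|_\infty\le C(t_\ell-i)^{-3/2}.
\end{equation}
Since $|f_\ell*\gamma_{\ell_0}-f_\ell|\le k\ell_0$, telescoping yields
\[
\tfrac12w_\ell^2\le2k\ell_0+\sum_{i<\ell}\E\big[g_{i\ell}(\Xi_{i+1})-g_{i\ell}(\Xi_i+G)\big].
\]
Expand each term at $\Xi_i$. The first two orders cancel. The third order term pairs $D^3g_{i\ell}(\Xi_i)$ with a bounded tensor that does not depend on $\ell$. The remainder is at most $C\E|D^4g_{i\ell}(\Xi_i)|+C\|D^5g_{i\ell}\|_\infty$.

Sum over $\ell\le L$ and put $F_i=\sum_{\ell=i+1}^Lg_{i\ell}$. To replace $\Xi_i$ by $X_i$, expand $D^3F_i$ and $D^4g_{i\ell}$ at $X_i$ and use \eqref{e:heat}. We obtain
\begin{equation}\label{e:lind}
\frac12\sum_\ell w_\ell^2\le2k\ell_0L+C\sum_{i<L}\|D^3F_i\|_{L^2(\gamma_i)}+C\sum_{i<\ell\le L}\frac{1+b_\ell^2+w_i^2}{(t_\ell-i)^{3/2}} .
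\end{equation}

We claim that $\sum_i\|D^3F_i\|^2_{L^2(\gamma_i)}\le C\sum_\ell b_\ell^2$. For $i=0$ this follows from $|D^3g_{0\ell}(0)|\le Cb_\ell/t_\ell$. For $i\ge1$, expand $\nabla f_\ell$ in the Hermite polynomials of $\gamma_{t_\ell}$. Convolution with $\gamma_{t_\ell-i}$, followed by $D^2$, sends the component of degree $j\ge2$ to a component of degree $j-2$ in $L^2(\gamma_i)$. It multiplies the norm by at most
\[
\mathsf k_j(i,t_\ell):=\frac ji\Big(\frac i{t_\ell}\Big)^{j/2}.
\]
Comparison with integrals gives
\[
\sum_{t>i}\mathsf k_j(i,t)t^{-1/2}\le4i^{-1/2},\qquad\sum_{1\le i<t}\mathsf k_j(i,t)i^{-1/2}\le4t^{-1/2}.
\]
By Schur's test each kernel $\mathsf k_j$ has norm at most $4$ on $\ell^2$. Different degrees are orthogonal, so the claim follows.

With $W=\sum_\ell w_\ell^2$, \eqref{e:lind} now gives $W\le C\ell_0L+C\sqrt{LW}+C\ell_0^{-1/2}W$. Choose $\ell_0$ so that the last term is at most $W/2$.
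\end{proof}

\subsection{One block of rounds}
We work in the setting of Proposition \ref{p:epoch}(b). Put
\[
\rho=\alpha\omega/\kappa,\qquad R=\alpha\rho,\qquad d_j=\dist\big(\cdot,\operatorname{conv}\G^j(\Omega)\big).
\]
We may assume that the sets $\G^j(\Omega)$ which occur are nonempty. A \emph{control} is a pair $(P,S)$, where $P$ is an orthogonal projection of rank $k$ and $0\preceq S\preceq\rho\kappa P$. Its \emph{size} is $a=1+\|S\|\le2\alpha\omega$. The hypotheses give
\begin{equation}\label{e:param}
\frac R{\rho^2}=\frac\alpha\rho\le\frac1{C_1},\qquad\frac a\rho\le\frac2{C_1},\qquad\frac R{a^2}\ge\frac{C_1}4,\qquad\frac{\rho a}R\le2\omega,\qquad\rho\ge C_1\omega .
\end{equation}

\begin{lemma}\label{l:block}
Let $(P,S)$ be a control, and let $1\le L\le j$ with $La^2\le R$. If $d:=d_j(q)\ge\rho/2$, then
\[
\frac1L\sum_{\ell=1}^L\Big[\E\,d_{j-\ell}\big(q+\sqrt\ell(P+S)G\big)-\ell\Big(1+\frac{CR}{\rho^2}\Big)\frac{\tr S^2}{2d}\Big]\le d+C\Big(\frac a\rho+\frac{R^3}{\rho^5}\Big).
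\]
\end{lemma}

\begin{proof}
Write the point of the convex hull nearest to $q$ as a convex combination $\bar y$ of points $y_i\in\G^j(\Omega)$. As $d_{j-\ell}$ is convex, it suffices to prove the bound with $q$ replaced by each $q+y_i-\bar y$. So we may assume $q=y+d\nu$ with $y\in\G^j(\Omega)$ and $|\nu|=1$. Let $\Pi$ be the projection onto $\nu^\perp$, let $W$ be the range of $P$, and put $b=C_2a/\rho$.

\emph{Step 1: one round.} For $y'\in\G^i(\Omega)$ with $i\ge1$, consider the compact set
\[
\mathcal S=\{(z,\chi)\in W\times\R:\ |z|^2\le k,\ \chi^2\le k,\ y'+\Pi z+\chi\nu\in\G^{i-1}(\Omega)\}.
\]
It contains $(0,0)$. Take $\Delta\in W$ and a traceless symmetric $M$ on $W$, with orthonormal eigenbasis $e_1,\dots,e_k$. Paul may play the vectors $(\Pi e_l+(\Delta,e_l)\nu)/\sqrt{1+|\Delta|^2}$. Carol's reply gives a point of $\mathcal S$ with $z=\sum\pm e_l/\sqrt{1+|\Delta|^2}$ and $\chi=(\Delta,z)$. At this point $(Mz,z)=0$, and $k-|z|^2$ and $\chi^2$ are at most $k|\Delta|^2$. Hence
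\[
\chi-b(k-|z|^2)-b\chi^2-(\Delta,z)+2kb|\Delta|^2+(Mz,z)\ge0 .
\]
The left side is convex in $(\Delta,M)$. By the minimax theorem \cite{Si}, a single probability measure on $\mathcal S$ satisfies this inequality in expectation for all $(\Delta,M)$. By Carath\'eodory's theorem we may take it finitely supported. Minimizing over $(\Delta,M)$ shows that $\E zz^\top$ is a multiple of $I_W$ and that, with $\mu=\E z$,
\begin{equation}\label{e:gain}
\E\chi\ge b\,\E(k-|z|^2)+b\,\E\chi^2+|\mu|^2/8kb .
\end{equation}
We may also assume $\E\chi\le8kb$. Otherwise use this measure with probability $4kb/\E\chi<\frac12$, and use $(0,0)$ the rest of the time. The left side of \eqref{e:gain} becomes $4kb$, and the right side is at most $kb+kb+2kb$.

Since $\operatorname{Cov}z\preceq I_W$, there is an independent centered $\zeta$ with covariance $I_W-\operatorname{Cov}z$ and $|\zeta|^2\le k$. Then $\xi=z-\mu+\zeta$ is centered, has covariance $I_W$, and satisfies $|\xi|\le3\sqrt k$.

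\emph{Step 2: the block.} Iterate Step 1 for $L$ rounds, starting from $y$. Fix $\ell\le L$. Let $\hat z,\hat\chi,\hat\mu,\hat\zeta,\Xi$ be the sums of $z,\chi,\mu,\zeta,\xi$ over the first $\ell$ rounds, and put $\Gamma=\E\hat\chi$. Then
\[
y_\ell:=y+\Pi\hat z+\hat\chi\nu\in\G^{j-\ell}(\Omega),\qquad\hat z=\Xi+\hat\mu-\hat\zeta .
\]
Split $\hat\chi$ into its martingale and predictable parts. From \eqref{e:gain}, the bound $\E\chi\le8kb$ in each round, and $8kb^2\le1$, we get
\begin{equation}\label{e:sums}
\E|\hat\zeta|^2\le2\Gamma/b,\qquad\E|\hat\mu|^2\le Cb\ell\,\Gamma,\qquad\E\hat\chi^2\le C(1/b+b\ell)\Gamma .
\end{equation}
Couple $X\sim N(0,\ell I_W)$ optimally with $\Xi$, and put $e=X-\Xi$, so that $\E|e|^2=w_\ell^2$. Rotating $X$ cannot improve the coupling, so $\E X\Xi^\top$ is symmetric. Since $X$ and $\Xi$ have equal covariances, it follows that
\begin{equation}\label{e:second}
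\E Xe^\top=\tfrac12\E ee^\top .
\end{equation}

Put $Q=(P+S)X$, $Q_\nu=(Q,\nu)$ and $U=\Pi SX$. Then $q+Q-y_\ell=d\nu+v_0+v_1$, where
\[
v_0=U+Q_\nu\nu,\qquad v_1=\Pi(e+\hat\zeta-\hat\mu)-\hat\chi\nu .
\]
We have the pointwise inequality
\[
|d\nu+v_0+v_1|\le d+Q_\nu+\frac{|U|^2}{2d}-\frac{Q_\nu|U|^2}{2d^2}+\Big(\nu+\frac Ud,v_1\Big)+C\Big(\frac{|v_1|^2}d+\frac{|U|^2|v_0|^2}{d^3}+\frac{|v_0|^6}{d^5}\Big).
\]
For $|v_0|\le d/2$ it follows from $|x+v_1|\le|x|+(x,v_1)/|x|+|v_1|^2/2|x|$ with $x=d\nu+v_0$, by expanding $|x|$ and $x/|x|$. For $|v_0|>d/2$ the last bracket dominates every other term.

Take expectations. The odd functions of $X$ contribute zero, and $\E(\nu,v_1)=-\Gamma$. Since $v_0$ is Gaussian and $\ell a^2\le R$,
\[
\E|U|^2\le\ell\tr S^2,\qquad\E|U|^2|v_0|^2\le CR\ell\tr S^2,\qquad\E|v_0|^6\le CR^3.
\]
By \eqref{e:second}, $\E(U,e)\le aw_\ell^2$. Since $\E\Xi\hat\zeta^\top=\E\hat\zeta\hat\zeta^\top$ and $X=\Xi+e$, we have $\E(U,\hat\zeta)\le2a(\E|\hat\zeta|^2+w_\ell^2)$. Finally,
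\[
|(U,\hat\mu)|\le\frac{C_2^2R}{\rho^2}|U|^2+\frac{\rho^2}{C_2^2R}|\hat\mu|^2 .
\]
By \eqref{e:sums}, the terms containing $\hat\zeta$, $\hat\mu$ and $\hat\chi^2$ add up to at most
\[
\frac C\rho\Big(\frac ab+b\ell+\frac{\rho^2b\ell}{C_2^2R}\Big)\Gamma\le C\Big(\frac1{C_2}+\frac{C_2R}{\rho^2}\Big)\Gamma\le\Gamma,
\]
so they are absorbed by $-\Gamma$. Fixing $C_2$, we conclude that
\[
\E\,d_{j-\ell}(q+Q)\le\E|q+Q-y_\ell|\le d+\ell\Big(1+\frac{CR}{\rho^2}\Big)\frac{\tr S^2}{2d}+\frac{Caw_\ell^2}\rho+\frac{CR^3}{\rho^5}.
\]
Average over $\ell$ and apply Lemma \ref{l:clt}.
\end{proof}

\subsection{The reservoir}

\begin{proof}[Proof of Proposition \ref{p:epoch}(b)]
Let $C_3\ll C_4\ll C_1$, and set
\[
\beta=C_4\alpha,\quad\theta=C_4(\omega-1)\kappa,\quad c_*=\frac{\rho-\beta+C_3(\alpha+\omega)}{2\rho^2},\quad\gamma=C_3\Big(\frac1{R\rho}+\frac{R^2}{\rho^5}\Big).
\]
By \eqref{e:param}, $2\beta\le\rho$ and $0<c_*\le1/\rho$. Also $\theta\le1$ and $\gamma\le C_3(\kappa^2/\alpha^2\omega+\kappa^3/\alpha)$. Let $J=\lceil(1+\theta)\bar t\rceil\le\bar t+\sigma$. Slow the family down by a constant factor so that it is defined on $[0,J]$. Then $2V-F\le-\theta F/2$.

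A \emph{debt} is a finite positive measure $\pi$ on the compact set of controls, with $\int a^2d\pi\le R$. Let $Z_\pi$ be a centered Gaussian vector with covariance $2RI-\int(P+S)^2d\pi\succeq RI$. A \emph{state} is a tuple $(q,t,j,\pi)$, where $t\ge0$, $u(q,t)\ge\rho$, and $j=t+\int d\pi$ is an integer at most $J$. Define
\[
\Psi=\E\,d_j(q+Z_\pi),\qquad\Phi=\Psi+c_*\int\tr S^2\,d\pi+\gamma j .
\]
The function $\Psi$ is smooth, convex and $1$-Lipschitz in $q$, and
\begin{equation}\label{e:Psi}
d_j\le\Psi\le\sqrt{d_j^2+2mR}.
\end{equation}
Call a state \emph{low} if $\Phi\le\Phi_0:=\rho+3\beta+\gamma J$. Note that $\Phi_0<\rho+\delta$. If $t=0$, then $\Psi\ge d_0(q)\ge\rho+\delta$, so no state with $t=0$ is low.

Suppose that some $y\in\G^J(\Omega)$ lies outside $K_J$. Moving $y$ a distance $\rho$ directly away from $K_J$ gives a low state $(q,J,J,0)$. The low states form a compact set. Choose one with the least $t$, and among those one with the least $j$. Then $t>0$. By moving $q$ away from $K_t$ we may assume $\Phi=\Phi_0$. Since $c_*\int\tr S^2d\pi\le k\alpha$, this gives $\Psi\ge\rho+2\beta$. We derive a contradiction in each of two cases.

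\emph{Case 1: $\int a^2d\pi=R$.} Here Paul repays part of the debt. By Carath\'eodory's theorem we may assume that $\pi$ has at most $m^2+4$ atoms, without changing any of the integrals above. By \eqref{e:param}, some atom $(P,S)$ has mass at least an integer $L\geq1$ with $cR\le La^2\le R$. Let $\Phi_\ell$ be the value of $\Phi$ at the state $(q,t,j-\ell,\pi-\ell\delta_{(P,S)})$. Its Gaussian vector has the law of $Z_\pi+\sqrt\ell(P+S)G$.

Put $D=d_j(q+Z_\pi)$, so that $\E D=\Psi$. On the event $\{D\ge\Psi/2\}$ apply Lemma \ref{l:block} at $q+Z_\pi$. The complementary event has probability at most $C(\sqrt R/\rho)^5$. There we use $d_{j-\ell}\le d_j$ and the Lipschitz bound, at a total cost of $CR^3/\rho^5$. Moreover,
\[
\E\frac{1_{\{D\ge\Psi/2\}}}D\le\E\Big[\frac1\Psi-\frac{D-\Psi}{\Psi^2}+\frac{2(D-\Psi)^2}{\Psi^3}\Big]\le\frac1\Psi\Big(1+\frac{CR}{\rho^2}\Big)\le\frac{\rho-\beta+C\alpha}{\rho^2}.
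\]
Hence
\[
\frac1L\sum_{\ell=1}^L\Phi_\ell-\Phi\le\frac{L+1}2\Big[\Big(\frac{\rho-\beta+C\alpha}{2\rho^2}-c_*\Big)\tr S^2-\gamma+\frac{Ca^2}R\Big(\frac a\rho+\frac{R^3}{\rho^5}\Big)\Big].
\]
We have $a^2\le2+2\tr S^2$ and $a^3\le4+4a\tr S^2$. So by \eqref{e:param}, the last term in the bracket is at most $\gamma+C(\alpha+\omega)\rho^{-2}\tr S^2$. The bracket is therefore nonpositive, and some $\Phi_\ell$ is at most $\Phi_0$. This contradicts the minimality of $j$.

\emph{Case 2: $\int a^2d\pi<R$.} Here the flow borrows more. The point $q$ minimizes $\Psi$ on $\{u(\cdot,t)\ge\rho\}$. Otherwise there would be a state with $\Phi<\Phi_0$, and we could decrease $t$ slightly by adding mass to $\pi$ and adjusting $q$.

By \eqref{e:Psi}, $d_j(q)\ge\rho/2$. Compare $\Psi$ at $q$ and at $q-\frac\rho4\nabla d_j(q)$. Convexity and \eqref{e:Psi} give
\[
1\ge\lambda:=|\nabla\Psi(q)|\ge1-C\alpha/\rho\ge\tfrac12 .
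\]
In particular $u(q,t)=\rho$. With $\nu=\nabla u(q,t)$, the optimality conditions read $\nabla\Psi=\lambda\nu$ and $D^2\Psi\succeq\lambda D^2u$ on $\nu^\perp$.

Let $e_i$ be the principal directions at the point of $K_t$ nearest to $q$. Put
\[
P=\sum_{i\le k}e_ie_i^\top,\qquad S=\rho\sum_{i\le k}\kappa_ie_ie_i^\top,\qquad g=\sum_{i\le k}\kappa_i^2\le\kappa F.
\]
Then $\tr((P+S)^2D^2\Psi)\ge\lambda(F+\rho g)$ and $\tr S^2=\rho^2g$. For small $\epsilon>0$ consider the state $(q_\epsilon,t-\epsilon,j,\pi+\epsilon\delta_{(P,S)})$, where $q_\epsilon=q+\epsilon(V+o(1))\nu$ satisfies $u(q_\epsilon,t-\epsilon)=\rho$. At $\epsilon=0$,
\[
2\frac{d\Phi}{d\epsilon}\le\lambda(2V-F-\rho g)+2c_*\rho^2g\le\Big(-\frac\theta{4\kappa}-\beta+C\alpha+C_3(\alpha+\omega)\Big)g<0,
\]
by \eqref{e:ao} and the choice of $C_4$. This contradicts the minimality of $t$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

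Let $K_t$ be the fast or slow flow from $K_0=\mu E$, with lifetime $\T\ge C$. We will prove
\begin{equation}\label{e:goal}
\begin{aligned}
0&\in\G^J(K_0)&&\text{for }J\le\T-C\sqrt\T&&\text{(fast flow)},\\
0&\notin\G^J(K_0)&&\text{for }J\ge\T+C\sqrt\T&&\text{(slow flow)}.
\end{aligned}
\end{equation}
This suffices. We have $\T=\mu^2\mathfrak t$, where $\mathfrak t\ge c$ is the lifetime from $E$. For the fast flow choose $\sqrt\T=\sqrt T+C$. Then \eqref{e:sets} gives $\mathcal K_{n,T}(E)\le\sqrt{T/\mathfrak t}+C$. For the slow flow choose $\sqrt\T=\sqrt T-C$, which gives $\mathcal K_{n,T}(E)\ge\sqrt{T/\mathfrak t}-C$. (If this $\T$ is not admissible, then $T\le C$ and the bound is trivial.) Letting $p\to\infty$ proves the theorem.

\textbf{Part I: Choice of parameters.} Choose times $t_0<\dots<t_I$, and write $s_i=\T-t_i$. The $t_i$ double from $t_0\in[C_5,2C_5)$ up to $\T/2$. After that the $s_i$ halve, down to $s_I\in[C_5\sqrt\T,2C_5\sqrt\T)$. We apply Proposition \ref{p:epoch} to the dilated flows $\lambda K_{t_i+t/\lambda^2}$, with $\lambda\in[\frac12,2]$ and $\bar t=\lambda^2(t_{i+1}-t_i)$. The curvature bounds come from Lemma \ref{l:flow}(1). Let $\delta_i,\sigma_i$ be upper bounds for the resulting errors, uniform in $\lambda$.

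If $t_i<\T/2$, take
\[
\kappa=C/\sqrt{t_i},\qquad\alpha=\max\{(t_i/\T)^{1/12},t_i^{-1/12}\},\qquad\omega=\alpha^{-3}.
\]
Then $\omega\kappa\le Ct_i^{-1/4}$, and we may take $\delta_i=C\alpha$ and $\sigma_i=C(\T t_i)^{1/4}$.

If $t_i\ge\T/2$, put $M=\sqrt{\T/s_i}$ and take
\[
\kappa=C\sqrt\T/s_i,\qquad\epsilon_i=M^{-1/3}+\sqrt\kappa,\qquad\alpha=M\epsilon_i,\qquad\omega=1 .
\]
Since $\bar t\kappa^2\le CM^2$, we may take $\delta_i=CM\epsilon_i$ and $\sigma_i=C\sqrt\T\epsilon_i^2$.

In both cases the hypotheses of the proposition hold if $C_5$ is large. Summing geometric series, we get
\begin{equation}\label{e:total}
\sum_i(\delta_i\sqrt{s_i}+\sigma_i)\le C\sqrt\T,
\end{equation}
with $C$ independent of $C_5$. By Lemma \ref{l:flow}(2), $\sum_i\delta_i/r(t_i)\le C\sqrt\T/s_I\le\frac12$.

\textbf{Part II: Carol.} Let $\lambda_0=1$ and $\lambda_{i+1}=\lambda_i-\delta_i/r(t_i)$. Then $\lambda_{i+1}K_{t_i}+\delta_i\B\subset\lambda_iK_{t_i}$. By Proposition \ref{p:epoch}(a),
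\[
\lambda_{i+1}K_{t_{i+1}}\subset\G^{J_i}(\lambda_iK_{t_i}),\qquad J_i\ge\lambda_{i+1}^2(t_{i+1}-t_i)-\sigma_i .
\]
Hence $0\in\G^J(K_0)$ for $J=\sum J_i$. By \eqref{e:total} and Lemma \ref{l:flow}(2),
\[
J\ge t_I-t_0-2\sum_i\frac{\delta_is_i}{r(t_i)}-\sum_i\sigma_i\ge\T-C\sqrt\T .
\]

\textbf{Part III: Paul.} Integrating Lemma \ref{l:flow}(1) shows that $K_0\subset\lambda_0K_{t_0}$ with $\lambda_0=1+C/\sqrt\T\le\frac32$. Let $\lambda_{i+1}=\lambda_i+\delta_i/r(t_i)$. By Proposition \ref{p:epoch}(b),
\[
\G^{J_i}(\lambda_iK_{t_i})\subset\lambda_{i+1}K_{t_{i+1}},\qquad J_i\le\lambda_{i+1}^2(t_{i+1}-t_i)+\sigma_i .
\]
As in Part II, $\sum J_i\le\T+C\sqrt\T$. After this many rounds Carol's set lies in $2K_{t_I}$. By Lemma \ref{l:flow}(3), it is empty after $C\sqrt\T$ further rounds. This proves \eqref{e:goal}.\qed

\section{Proof of Theorem \ref{t:optimal}}\label{s:opt}

Let $m=4$ and $n=3$. Constants may now depend on $E$. With three vectors, Carol can exploit the cubic term $\eps_1\eps_2\eps_3$ of a Taylor expansion, and Paul cannot cancel it.

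\begin{lemma}\label{l:cubic}
Consider a compact set of pairs $(M,Q)$ with the following properties. The matrix $M\succeq0$ has rank three and simple eigenvalues. The symmetric trilinear form $Q$ satisfies $Q(e_1,e_2,e_3)\ne0$, where the $e_i$ are unit eigenvectors for the positive eigenvalues. Then there is $c_1>0$ such that, for all small $\eta>0$, all $p\in\R^4$ and all $A$,
\[
\min_{z=A\bar\eps}\Big[(p,z)+\tfrac12(Mz,z)+\tfrac\eta6Q(z,z,z)\Big]\le\tfrac12\tr M-c_1\eta .
\]
\end{lemma}

\begin{proof}
Suppose that the minimum is at least $\frac12\tr M-o(\eta)$ along a sequence with $\eta\to0$, and pass to a subsequence on which $(M,Q,A)$ converges. Comparing $\bar\eps$ with $-\bar\eps$ shows that in the limit $(Mz,z)\ge\tr M$ for all signs. Apply Lemma \ref{l:round} in the range of $M$. By Hadamard's inequality, the limiting columns $a_i$ form an orthonormal basis of that range. The mean of $(Mz,z)$ over signs is then $\tr M$. So $(Mz,z)$ is constant, and the $a_i$ are eigenvectors.

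Along the sequence put $x=\max_{i\ne j}|(Ma_i,a_j)|$. Let $\Gamma$ be the Gram matrix of the columns projected to the range of $M$. Then $\Gamma\to I$ and $(\Gamma^{-1})_{ii}\ge1$, so
\[
\tr M=\tr(A^\top MA\,\Gamma^{-1})\ge\sum_i(Ma_i,a_i)-o(x).
\]
Thus the even part of the objective has mean at most $\frac12\tr M+o(x)$. Its minimum lies at least $x$ below its mean. The odd part has mean absolute value at least $\eta|Q(a_1,a_2,a_3)|\ge c\eta$. Hence the minimum of the objective is at most $\frac12\tr M+o(x)-\max\{x,c\eta\}$, a contradiction.
\end{proof}

Take an ellipsoid with distinct axes, and perturb it symmetrically near the two ends of the $x_4$-axis by a small cut-off multiple of $x_1x_2x_3$. This gives a regular symmetric $E$ such that $(D^2u,D^3u)$ has the properties of Lemma \ref{l:cubic} at a boundary point. Let $K_t$ be the flow from $E$ with $V=H/2$, and let $\mathfrak t=2\tau_3(E)$. The properties persist for nearby normals and times. Choose a smooth function $0\le b\le1$ on $\mathbb S^3\times[0,t_1)$, not identically zero and compactly supported in that neighborhood. Let $c_1$ be the constant of the lemma for a compact neighborhood of the corresponding pairs.

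Let $\partial_t-\mathcal L$ be the linearization of the equation for $h$. It is uniformly parabolic on compact subintervals of $[0,\mathfrak t)$, and $V>0$ solves $\partial_tV=\mathcal LV$. Solve $\partial_t\psi=\mathcal L\psi+c_1b$ with $\psi(\cdot,0)=0$. By the strong maximum principle, there is $c_2>0$ with $\psi\ge c_2V$ on $[t_1,\mathfrak t)$.

Fix $t_2\in(t_1,\mathfrak t)$. For small $\eta$ and $t\le t_2$, the function $h+\eta(\psi-c_2tV/2\mathfrak t)$ is the support function of a regular body $K^\eta_t$. Its speed is
\[
V^\eta=\tfrac12H^\eta-c_1\eta b+c_2\eta V/2\mathfrak t+O(\eta^2).
\]
We claim that $\eta^{-1}K^\eta_{t+\eta^2}\subset\G(\eta^{-1}K^\eta_t)$. Let $u$ be the signed distance for $K^\eta$, and let $y\in K^\eta_{t+\eta^2}$. If $u(y,t+\eta^2)\le-3\eta$, every move works. Otherwise $u(y+\eta z,t)\le u(\bar y+\eta z,t)$ for $|z|\le3$, where $\bar y$ is the nearest point of $\partial K^\eta_{t+\eta^2}$. Expand at $(\bar y,t+\eta^2)$. Using Lemma \ref{l:cubic} on the support of $b$ and Lemma \ref{l:round} elsewhere, we get
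\[
\min_{z=A\bar\eps}u(\bar y+\eta z,t)\le\eta^2\big(\tfrac12H^\eta-c_1\eta b-V^\eta+O(\eta^2)\big)<0 .
\]
This proves the claim.

For small $\eta$ we have $K^\eta_{t_2}\supset K_{t_3}$, where $t_3=t_2-c_2\eta/4$. So after $\lfloor t_2/\eta^2\rfloor$ rounds, Carol's set for $\eta^{-1}E$ contains $\eta^{-1}K_{t_3}$. By Huisken's theorem \cite{Hu}, the ratio of circumradius to inradius of $K_t$ is bounded up to extinction. By Theorem \ref{t:main} applied to $K_{t_3}$, the origin therefore stays in Carol's set for at least
\[
\eta^{-2}(\mathfrak t-t_3)-C\eta^{-1}\sqrt{\mathfrak t-t_3}-1
\]
further rounds, with $C$ independent of $t_2$. Take $t_2$ close to $\mathfrak t$ and then $\eta$ small. We conclude that $\mathcal K_{3,T}(E)\le1/\eta$ whenever $T\le\mathfrak t/\eta^2+c_2/8\eta$. Solving for $1/\eta$ proves the theorem.\qed

\section{Proof of Theorem \ref{t:cube}}\label{s:cube}

In this section all constants are absolute.

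\subsection{The upper bound}
Applying \cite[Theorem 1.1]{GFL} in each round gives $K_T(m,n)\le3\sqrt{2\pi}\,T$.

By \cite{HSSZ}, for every $A$ there are random signs such that $z=A\bar\eps$ satisfies $\E e^{(v,z)}\le e^{|v|^2/2}$ for all $v$. We may assume that $z$ is symmetric. Let $P$ be the projection onto the range of $A$. Then $z_i=(Pe_i,z)$, $|Pe_i|^2=P_{ii}\le1$ and $\sum P_{ii}\le N$. Hence
\[
\E\cosh\lambda(y_i+z_i)\le e^{\lambda^2P_{ii}/2}\cosh\lambda y_i\le\big(1+P_{ii}(e^{\lambda^2/2}-1)\big)\cosh\lambda y_i .
\]
Let $\Phi(y)=N+\sum_i(\cosh\lambda y_i-1)$. Since $\sum_iP_{ii}\cosh\lambda y_i\le\Phi(y)$, Carol can always ensure $\Phi(y+z)\le e^{\lambda^2/2}\Phi(y)$. At the end of the game, $\frac12e^{\lambda\|y\|_\infty}\le Ne^{\lambda^2T/2}$. Optimizing over $\lambda$ gives the upper bound in \eqref{e:order}.

\subsection{The lower bound}
We first prove \eqref{e:sharp}. We may assume that $\epsilon=(\log N/T)^{1/5}$ is small. Put $b=\lceil1/\epsilon\rceil$. Let $\phi(y,S)=\E(y+\sqrt SG)_+$ for $y\in\R$. Then $\partial_y^2\phi=2\partial_S\phi=g$, where $g(\cdot,S)$ is the density of $N(0,S)$. With large constants $C'$ and $C''$, set
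\[
S_t=\epsilon^2T+(1-C'\epsilon)(T-t),\qquad\xi^2=2\log N-2\log\log N-C'',\qquad x=\xi\sqrt{S_0}.
\]
Paul uses only the first $N$ coordinates. Let $\Phi_t=\sum_{i\le N}\phi(y_i-x,S_t)$, where $y$ is the position after $t$ rounds.

In the next round, write $S=S_{t+1}$ and $g_i=g(y_i-x,S)$. Paul sorts the coordinates by decreasing $g_i$ and splits them into consecutive blocks of size $b$, the last possibly smaller. In each block he takes the hyperplane orthogonal to $(\partial_y\phi(y_i-x,S))_i$, and plays an orthonormal basis of it that diagonalizes the form $\sum g_iz_i^2$. This uses fewer than $N$ vectors.

Whatever Carol does, the step $z$ has $|z_i|\le\sqrt b$ and $|z|^2\le N$, and the linear term in the change of $\Phi$ vanishes. On each block, $\sum g_iz_i^2\ge\sum g_i-\max g_i$. The maximum of a block is at most the average of the preceding block. Hence
\[
\sum_{i\le N}g_iz_i^2\ge(1-\epsilon)\sum_{i\le N}g_i-S^{-1/2}.
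\]

Note that $S\ge\epsilon^{-3}\log N$. If $|y_i-x|\le\sqrt{8S\log N}$, then shifting $y_i$ by at most $\sqrt b$ and $S$ by at most $1$ changes $g$ by a factor $1+O(\epsilon)$. For the other coordinates, $g(y_i-x,S')\le N^{-2}S^{-1/2}$ for $S'\in[S,S+1]$. By Taylor's formula and convexity of $\phi$,
\[
\Phi_{t+1}-\Phi_t\ge\tfrac12\big[(1-C\epsilon)-(1+C\epsilon)(1-C'\epsilon)\big]\sum_ig_i-CS^{-1/2}\ge-CS^{-1/2}.
\]
Summing over $t$ gives $\Phi_T\ge\Phi_0-C\sqrt T$.

Since $\phi(-\xi,1)\ge ce^{-\xi^2/2}/\xi^2$, we have $\Phi_0\ge ce^{C''/2}\sqrt T$. So $\Phi_T\ge\sqrt T$ if $C''$ is large. On the other hand, if every final $y_i$ were below $x-\epsilon\sqrt{2T\log N}$, then
\[
\Phi_T\le N\epsilon\sqrt T\,\phi(-\sqrt{2\log N},1)\le\epsilon\sqrt T .
\]
Therefore $K_T(m,n)\ge x-\epsilon\sqrt{2T\log N}$, which gives \eqref{e:sharp}.

It remains to prove the lower bound in \eqref{e:order}. If $T$ is bounded, use $K_T\ge1$. If $N$ is bounded, the planar strategy from Lemma \ref{l:flow}(3) gives $K_T\ge\sqrt{T/2}$. Otherwise apply \eqref{e:sharp} with only $\min\{N,\lfloor e^{cT}\rfloor\}$ coordinates and vectors, for a small constant $c$.\qed

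\appendix

\section{Proof of Lemma \ref{l:round}}\label{a:round}

By approximation we may assume $M\succ0$. Take a vertex $x$ of the polytope $\{x\in[-1,1]^n:Ax=0\}$. The columns $a_i$ with $|x_i|<1$ are linearly independent. Let there be $l\le m$ of them, indexed by $I_l$. We round only these coordinates, so $|A\bar\eps|=|A(\bar\eps-x)|\le2m$.

Measure lengths and angles with the inner product $(M\cdot,\cdot)$. Suppose the unrounded coordinates are indexed by $I_j$, with $|I_j|=j$. Varying them in $[-1,1]$ sweeps out a parallelepiped containing the current point $Ax$. Move to the nearest point of its relative boundary. This rounds one coordinate and leaves a set $I_{j-1}$. The move is orthogonal to the facet it reaches, and hence to all later moves. Its length is at most
\[
\mu_j=\min_{i\in I_j}\dist\big(a_i,\operatorname{span}\{a_{i'}:i'\in I_j\setminus\{i\}\}\big).
\]
Thus the final point $z$ satisfies $(Mz,z)\le\sum_j\mu_j^2$. Since the sets $I_j$ are nested, $\mu_1\ge\dots\ge\mu_l$.

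Let $\lambda_1\ge\dots\ge\lambda_l$ be the eigenvalues of $M$ compressed to the span of the columns in $I_l$. Let $\Gamma_j$ be the Euclidean Gram matrix of the columns in $I_j$. The product $\mu_1^2\cdots\mu_j^2$ is at most the Gram determinant of these columns in the $M$ inner product. So
\[
\mu_1^2\cdots\mu_j^2\le\lambda_1\cdots\lambda_j\det\Gamma_j\le\lambda_1\cdots\lambda_j .
\]
Weak log-majorization implies weak majorization, so $\sum\mu_j^2\le\sum\lambda_j\le\tr(PM)$.

Finally, let $A$ be square with $|\det A|<1$. If $l<m$, this bound is less than $\tr M$. If $l=m$, the same argument applies with $\lambda_m$ replaced by $\lambda_m(\det A)^2$.\qed

\end{document}
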